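\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Galois realizations with no common lift]{Galois realizations with no common lift:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12F12, 14H30; Secondary 14H37}
\keywords{Inverse Galois theory, parametric extensions, rational pullbacks, Riemann--Hurwitz formula}

\begin{abstract}
D\`ebes showed that many finite groups $G$ have two regular realizations that are not both specializations of a third one. In particular these groups have no parametric extension. We give a short proof, in which the genus replaces the number of branch points. Over an algebraically closed field it applies at once to all groups not contained in $\PGL_2(\Cc)$, and it uses only the Riemann--Hurwitz formula and the Riemann Existence Theorem. Over $\Qq$ it applies to symmetric and alternating groups, to infinitely many $\PSL_2(\Ff_p)$ and to the Monster.
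\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a subfield of $\Cc$ and $F/k(T)$ a Galois extension of group $G$ that is \emph{$k$-regular}, meaning that $F\cap\overline k=k$. Substituting a rational function $T_0\in k(U)$ for $T$ produces a Galois extension $F_{T_0}/k(U)$, called a \emph{specialization} of $F$. One says that $F$ is \emph{$k(U)$-parametric} if all Galois extensions of $k(U)$ with group contained in $G$ arise in this way. The first groups with no such extension were found by D\`ebes \cite{De}. He obtained them from a stronger statement, the failure of his \emph{Lifting Property} for two extensions, which is the subject of this note.

\medskip\noindent
1.1. \textbf{Failure of the Lifting Property.} We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $k$ be a subfield of $\Cc$ and $G$ a finite group. Assume one of the following.

\noindent{\rm (a)} $k$ is algebraically closed and $G$ does not embed in $\PGL_2(\Cc)$.

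\noindent{\rm (b)} $G$ is $S_n$ with $n\geq5$, or $A_n$ with $n\geq7$, or $\PSL_2(\Ff_p)$ with $p>5$ prime and $(\frac2p)=(\frac3p)=-1$, or the Monster $M$.

Then there are $k$-regular Galois extensions $L_1/k(U)$ and $L_2/k(U)$ of group $G$ such that no Galois extension $F/\Cc(T)$ of group $G$ has both $L_1\Cc$ and $L_2\Cc$ among its specializations. In particular $G$ has no $k(U)$-parametric extension.
\end{theorem}

Part (a) is sharp, because the finite subgroups of $\PGL_2(\Cc)$ do have $\Cc(U)$-parametric extensions \cite[corollary 2.4]{De}.

\medskip\noindent
1.2. \textbf{Earlier work.} Theorem \ref{thm:main} contains statement (*) of \cite[\S1.3]{De} and its detailed forms, corollaries 2.7, 2.8 and 2.10 there (for the prime $p=5$, see remark \ref{rem:psl}). For $A_n$ it uses two extensions where \cite{De} uses three. D\`ebes's proof rests on a comparison theorem for the number of branch points, followed by a study of the cyclic subgroups of each group on his lists.

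In full generality, part (a) is due to D\`ebes, K\"onig, Legrand and Neftin \cite[corollary 1.5]{DKLN}. They combine the comparison theorem with a result of independent interest on pullbacks of covers with boundedly many branch points. That result is proved by a dimension count in Hurwitz spaces, using degree bounds for defining equations and Chevalley's theorem.

The paper \cite{De} also has a twisting theorem and a conditional result on specializations at points of a number field. This is a separate question, not treated here; see \cite{KL,KLN} for unconditional results.

\medskip\noindent
1.3. \textbf{The minimal genus argument.} For (a), consider the realizations of $G$ in which every element lies in an inertia group, and take for $L_1$ one of smallest genus. An extension $F$ specializing to $L_1$ has the same property, so the Riemann--Hurwitz formula forces $F\simeq L_1$. The same formula shows that $L_1$ has only finitely many specializations of small genus, and $L_2$ is found by moving branch points. No estimate of branch point numbers, no dimension count and no case study of groups is needed.

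For (b), the same two consequences of the Riemann--Hurwitz formula settle each group in a few lines, once realizations over $\Qq$ are available. For the Monster, \cite{De} relies on a rigid triple found by computer by K\"onig. We start from Thompson's realization alone.

Several ingredients are borrowed. The idea of confronting a small realization with one having many inertia groups is D\`ebes's. The genus inequality and the argument for genus $1$ are in \cite[theorem 2.2 and lemma 3.2]{DKLN}. Actions in which every element has a fixed point, and their minimal genus, are studied for other purposes in \cite{BGH,HL}.

\medskip
In \S\ref{sec:main} we derive theorem \ref{thm:main} from one lemma and, for part (b), from a list of realizations. The lemma is proved in \S\ref{sec:pullbacks}, where we also recover the comparison theorem. The realizations are built in \S\ref{sec:overQ}, using classical results stated in \S\ref{sec:appendix}.

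\bigskip\noindent
\textsc{Basic terminology.} A \emph{$G$-curve} is a compact connected Riemann surface $X$ with a faithful holomorphic action of $G$ and an identification $X/G=\Pp^1$. Equivalently it is a Galois extension $F/\Cc(T)$ with group $G$. It is \emph{defined over $k$} if $F=F_0\Cc$ for a $k$-regular Galois extension $F_0/k(T)$.

The inertia groups are the stabilizers $G_x$ of points $x\in X$. They are cyclic. Their orders $e_1,\dots,e_r$ above the $r$ branch points are the \emph{indices} of $X$. If $g_X$ is the genus, we set
\begin{equation}\label{eq:mu}
\mu(X)=\frac{2g_X-2}{|G|}=-2+\sum_{i=1}^r\Big(1-\frac1{e_i}\Big),
\end{equation}
the second equality being the Riemann--Hurwitz formula.

Let $F$ and $L=F_{T_0}$ both have group $G\neq1$, and let $X$ and $Y$ be their curves. Then $T_0$ is not constant, and $L$ is the compositum of $F$ and $\Cc(U)$ over $\Cc(T)$, where $T=T_0(U)$. Restriction from $L$ to $F$ is injective on Galois groups, hence bijective, and we use it to identify them. We get a $G$-equivariant map $h:Y\to X$ inducing $T_0$ on the quotients, of the same degree $N$ as $T_0$. We call $Y$ a \emph{pullback} of $X$ \emph{of degree $N$}. If $N=1$, we say that $X$ and $Y$ are \emph{isomorphic}; they then have the same pullbacks.

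\medskip\noindent
\textbf{Riemann Existence Theorem} (RET; see \cite[chapter 6]{Se}). \emph{The $G$-curves with a given branch set of $r$ points correspond to the $r$-tuples $(g_1,\dots,g_r)$ of nontrivial elements that generate $G$ and have product $1$, up to conjugation. The nontrivial stabilizers are the conjugates of the groups $\langle g_i\rangle$. If the branch points are algebraic, the curve is defined over $\overline\Qq$.}

\medskip
The $g_i$ are called \emph{branch cycles}. Note that $r\geq3$ if $G$ is not cyclic.

\section{Main results}\label{sec:main}

To prove theorem \ref{thm:main} we must find $G$-curves $Y_1$, $Y_2$, defined over $k$, that are not pullbacks of one and the same $G$-curve.

\subsection{The genus of a pullback} Our tool is the following lemma, proved in \S\ref{ssec:lemma}.

\begin{lemma}\label{lem:genus}
Let $X$ be a $G$-curve.

\noindent{\rm (a)} Let $h:Y\to X$ be a pullback of degree $N$. Then $G_y\subset G_{h(y)}$ for all $y\in Y$, so each index of $Y$ divides an index of $X$. Moreover $\mu(Y)\geq N\mu(X)$, so $N=1$ whenever $2\mu(X)>\mu(Y)>0$.

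\noindent{\rm (b)} If $\mu(X)>0$, the branch sets of the pullbacks $Y$ of $X$ with $\mu(Y)<2\mu(X)+1$ lie in finitely many $\PGL_2(\Cc)$-orbits.
\end{lemma}

\subsection{Algebraically closed fields: proof of theorem \ref{thm:main} (a)}
Call a $G$-curve \emph{full} if every element of $G$ has a fixed point on it. Full curves exist: apply the RET to a tuple made of all pairs $g,g^{-1}$ with $g\neq1$.

A full curve has $\mu>0$. Indeed genus $0$ would embed $G$ in $\PGL_2(\Cc)$. In genus $1$, an element acting trivially on the line of holomorphic $1$-forms is a translation with a fixed point, hence the identity. So $G$ would embed in $\Cc^\times\subset\PGL_2(\Cc)$.

Let $Y_1$ be a full curve of smallest genus, with branch cycles $(g_1,\dots,g_r)$. By the RET we may take its branch points in $\Qq$. If $Y_1$ is a pullback of $X$, then $X$ is full, so $\mu(X)\geq\mu(Y_1)>0$. By lemma \ref{lem:genus} (a), $X$ is isomorphic to $Y_1$. It remains to find a curve $Y_2$ that is not a pullback of $Y_1$.

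If $r\geq4$, consider the curves $Y$ with branch cycles $(g_1,\dots,g_r)$; they have $\mu(Y)=\mu(Y_1)$. If $r=3$, the indices of $Y_1$ are not all $2$, as $\mu(Y_1)>0$, so after a cyclic permutation $e_3\geq3$. Consider then the curves $Y$ with branch cycles $(g_1,g_1^{-1},g_2,g_2^{-1})$; they have
\[
\mu(Y)=2-\frac2{e_1}-\frac2{e_2}=2\mu(Y_1)+\frac2{e_3}.
\]
In both cases $\mu(Y)<2\mu(Y_1)+1$, and $Y$ has at least four branch points, which may be chosen freely in $\Qq$. These branch sets meet infinitely many $\PGL_2(\Cc)$-orbits. By lemma \ref{lem:genus} (b), some such curve $Y_2$ is not a pullback of $Y_1$. Both curves are defined over $\overline\Qq\subset k$. \qed

\subsection{Arbitrary fields: proof of theorem \ref{thm:main} (b)}
It suffices to treat $k=\Qq$. We use the following realizations, provided in \S\ref{sec:overQ}.

\begin{proposition}\label{prop:curves}
The following curves exist and are defined over $\Qq$.

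\noindent{\rm (a)} For $n=a+b\geq5$ with $a,b\geq1$ coprime, an $S_n$-curve $Z_{a,b}$ whose three branch cycles are an $n$-cycle, a transposition and a permutation of cycle type $(a,b)$. It is also an $A_n$-curve defined over $\Qq$. Furthermore, an $S_6$-curve with indices $(3,4,6)$.

\noindent{\rm (b)} For $p$ as in theorem \ref{thm:main}, $\PSL_2(\Ff_p)$-curves with indices $(2,2,2,3)$ and $(2,p,p)$.

\noindent{\rm (c)} An $M$-curve with indices $(2,3,29)$, and $M$-curves with indices $(2,2,2,29)$ whose branch sets meet infinitely many $\PGL_2(\Cc)$-orbits.
\end{proposition}

If $G$ is nonabelian simple and $e$ is an index of a $G$-curve $X$, then
\begin{equation}\label{eq:lower}
\mu(X)\geq\frac16-\frac1e.
\end{equation}
Indeed $G$ is neither cyclic nor generated by two involutions, so the other branch points contribute at least $\frac12+\frac23$ to the sum in \eqref{eq:mu}.

In each case below we choose $Y_1$ and $Y_2$. We let $X$ be any $G$-curve of which $Y_1$ is a pullback, of degree $N$, and we use lemma \ref{lem:genus} to see that $Y_2$ is not a pullback of $X$.

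\subsubsection{Symmetric groups}
Take $Y_1=Z_{1,n-1}$, for which $\mu(Y_1)=\frac12-\frac1n-\frac1{n-1}>0$. An $n$-cycle and an $(n-1)$-cycle generate their own centralizers. So $X$ has the indices $n$ and $n-1$, and at least one more. Hence $\mu(X)\geq\mu(Y_1)$ and $N=1$, and the indices of $X$ are $(2,n-1,n)$.

If $n\neq6$, then $\varphi(n)>2$, so $n=a+b$ with $a,b\geq2$ coprime. We choose $a=2$ when $n$ is odd. Take $Y_2=Z_{a,b}$, which has the index $ab>n$. If $n=6$, take for $Y_2$ the curve with indices $(3,4,6)$, and note that $4$ divides none of $2,5,6$.

\subsubsection{Alternating groups}
Take the same $Y_1$ and $Y_2$, viewed as $A_n$-curves. Write $\{n-1,n\}=\{m,2\ell\}$ with $m$ odd; then $\ell\geq3$ and $\mu(Y_1)=1-\frac2m-\frac1\ell$. The nontrivial stabilizers on $Y_1$ are generated by $m$-cycles and by products of two disjoint $\ell$-cycles. These are maximal cyclic subgroups of $A_n$, because a $2\ell$-cycle is odd. So $m$ and $\ell$ are indices of $X$, and $\mu(X)=\Sigma-\frac1m-\frac1\ell$, where $\Sigma$ is the contribution of the other branch points to \eqref{eq:mu}.

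If $N\geq2$, then $2\mu(X)\leq\mu(Y_1)$, which gives $\Sigma\leq\frac12+\frac1{2\ell}\leq\frac23$. Thus, whatever $N$ is, the indices of $X$ lie in $\{2,3,\ell,m\}$. But $Y_2$ has an index dividing none of these numbers: $ab$ if $n$ is even, and $n-2$ if $n$ is odd.

\subsubsection{The groups $\PSL_2(\Ff_p)$}
The conditions on $p$ imply $p\geq19$. Take $Y_1$ with indices $(2,2,2,3)$, so $\mu(Y_1)=\frac16$, and $Y_2$ with indices $(2,p,p)$. If $Y_2$ were a pullback of $X$, some index of $X$ would be divisible by $p$. Then \eqref{eq:lower} would give $\mu(X)>\frac1{12}$, so $N=1$. But no index of $Y_1$ is divisible by $p$.

\subsubsection{The Monster}
Take $Y_1$ with indices $(2,3,29)$. Some index of $X$ is at least $29$, so \eqref{eq:lower} gives $\mu(X)\geq\frac16-\frac1{29}=\mu(Y_1)$, and $N=1$. The curves with indices $(2,2,2,29)$ have $\mu<1$. By lemma \ref{lem:genus} (b), one of those in proposition \ref{prop:curves} (c) is not a pullback of $Y_1$. Take it for $Y_2$. \qed

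\begin{remark}\label{rem:psl}
(a) If one grants K\"onig's rigid triple $(2A,3C,38A)$, as \cite{De} does, its curve can serve as $Y_2$ for the Monster, since $38$ divides none of $2,3,29$. The construction in \S\ref{ssec:monster} is there only to avoid that computation.

(b) For $\PSL_2(\Ff_p)$, the 2016 version of \cite{De} uses the curves with indices $(2,p,p)$ and $(3,p,p)$. That pair would not do here. Both are pullbacks of the modular curve $X(p)$, along $X_0(2)\to X(1)$ and $X_0(3)\to X(1)$ respectively.

(c) The prime $p=5$, formally allowed in \cite[corollary 2.10]{De}, must be left out of theorem \ref{thm:main}, because $\PSL_2(\Ff_5)\simeq A_5\subset\PGL_2(\Cc)$. It remains true that no curve $X$ \emph{defined over $\Qq$} pulls back to both curves with indices $(2,5,5)$ and $(3,5,5)$. It would have the indices $2,3,5$, and a second index $5$ by the branch cycle lemma, the classes of order $5$ not being rational. So $\mu(X)\geq\frac{23}{30}$, whereas the first curve has $\mu=\frac1{10}$.
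\end{remark}

\section{Pullbacks of Galois covers}\label{sec:pullbacks}

\subsection{Proof of lemma \ref{lem:genus}}\label{ssec:lemma}
The inclusion $G_y\subset G_{h(y)}$ holds because $h$ is equivariant. If $R$ is the ramification divisor of $h$, the Riemann--Hurwitz formula, divided by $|G|$, reads
\[
\mu(Y)=N\mu(X)+\frac{\deg R}{|G|}.
\]
This proves (a).

In (b) it gives $N<2+1/\mu(X)$. Suppose that $T_0$ ramifies at a point $u$ such that $T_0(u)$ is outside the branch set $\mathbf t$ of $X$. Then $N\geq2$. Also $Y$ has $|G|$ points above $u$, since their stabilizers are trivial, and $h$ ramifies at each of them. Hence $\mu(Y)\geq2\mu(X)+1$, contrary to the assumption.

So $T_0$ has bounded degree and is unramified over $\Pp^1\setminus\mathbf t$. As $\pi_1(\Pp^1\setminus\mathbf t)$ is finitely generated, there are finitely many such maps up to a M\"obius change of the variable $U$. The branch set of $Y$ lies in $T_0^{-1}(\mathbf t)$, and (b) follows. \qed

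\subsection{The comparison theorem}
We have not used \cite[theorem 2.1]{De}, but the genus shortens its proof too. In this subsection the group may drop under specialization. We write $G_F$, $r_F$, $g_F$ for the group, branch point number and genus of $F$.

\begin{theorem}
Let $F/\Cc(T)$ be a finite Galois extension and $L=F_{T_0}$, with $T_0$ of degree $N\geq1$.

\noindent{\rm (a)} We have $G_L\subset G_F$ and $g_F\leq g_L$, and each inertia group of $L$ lies in one of $F$. If $g_F\geq1$ or $G_L=G_F$, then $r_F\leq r_L$.

\noindent{\rm (b)} If $F$ is also a specialization of $L$ and $g_F\neq1$, then $F$ and $L$ are isomorphic. Up to isomorphism, a finite group has at most one $\Cc(U)$-parametric extension.
\end{theorem}

The hypotheses of \cite[theorem 2.1 (b)]{De} on the rank and order of the group imply $g_F\neq1$, since in genus $1$ the indices are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

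\begin{proof}
Isomorphic finite subgroups of $\PGL_2(\Cc)$ are conjugate (Klein). So a Galois extension of genus $0$ is determined by its group, up to isomorphism.

(a) The first sentence follows from $L=F\,\Cc(U)$. Suppose $r_F\geq4$; here we count as in \cite{De}. Let $s$ be the number of simple preimages under $T_0$ of the branch points of $F$. They are all branch points of $L$. The other preimages have multiplicities $m\geq2$ adding up to $r_FN-s$. Since $m-1\geq m/2$, the Riemann--Hurwitz formula for $T_0$ gives $2N-2\geq(r_FN-s)/2$. Hence $r_L\geq s\geq(r_F-4)N+4\geq r_F$.

Thus $r_L<r_F$ forces $r_L\leq2$, so $g_L=0$ and $g_F=0$. The two extensions are then of genus $0$ and not isomorphic, so $G_L\neq G_F$.

(b) By (a), $F$ and $L$ have the same group and the same genus $g$. If $g=0$ they are isomorphic. If $g\geq2$, then $N=1$ by lemma \ref{lem:genus} (a). Finally, a $\Cc(U)$-parametric extension of group $G\neq1$ specializes to $\Cc(U^{1/q})$ for a prime $q$ dividing $|G|$. So it has genus $0$ and is determined by $G$.
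\end{proof}

\section{Realizations over $\Qq$}\label{sec:overQ}

We prove proposition \ref{prop:curves}. A standard remark serves twice. Let $X$ be a $\Gamma$-curve defined over $\Qq$ with three branch points, all rational, and let $G\subset\Gamma$ have index $2$. The double cover $X/G\to\Pp^1$ is branched at exactly two of the three points. So $X/G$ has genus $0$ and a rational point, and \emph{$X$ is a $G$-curve defined over $\Qq$}.

\subsection{Symmetric and alternating groups}
These curves are classical. The map $f(z)=z^a(z-1)^b$ is branched over $\infty$, $f(a/n)$ and $0$, with branch cycles of the three required types. Number the sheets by $\Zz/n\Zz$ so that the first two branch cycles are $x\mapsto x+1$ and $(0\ c)$, with $0<c<n$. Their product has type $(c,n-c)$, so $c$ is prime to $n$, and the transpositions $(x\ \ x+c)$ generate $S_n$. Hence the splitting field of $f(z)-T$ over $\Qq(T)$ is regular with group $S_n$. This is $Z_{a,b}$, and the remark makes it an $A_n$-curve.

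For $S_6$, use $f(z)=10z^6-24z^5+15z^4$, whose derivative is $60z^3(z-1)^2$. The branch cycles over $0$ and $1$ are a $4$-cycle and a $3$-cycle. By transitivity they move exactly one common letter, so they generate $S_6$.

\subsection{The groups $\PSL_2(\Ff_p)$}
The curve with indices $(2,p,p)$ is Shih's (\S\ref{sec:appendix}, (3)). The other comes from the $(2,4,6)$ triangle group, whose congruence quotients are well known \cite{El,CV}. We check directly the rigidity that we need.

An element of $\Gamma=\PGL_2(\Ff_p)$ has order $2$, $4$, $6$ exactly when $\tr^2/\det$ equals $0$, $2$, $3$ respectively. So an element $y$ of order $4$ has a unique lift $A$ with $\tr A=\det A=2$, and an element $z$ of order $6$ has a unique lift $B$ with $\tr B=\det B=3$. In particular each of these two orders gives a single conjugacy class, which is therefore rational.

The product $yz$ has order $2$ if and only if $\tr(AB)=0$. In terms of $I=A-1$ and $J=2B-3A$, these five conditions on $(A,B)$ are equivalent to
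\[
I^2=-1,\qquad J^2=6,\qquad IJ=-JI.
\]
Thus the triples $(x,y,z)$ in $\Gamma$ with orders $(2,4,6)$ and product $1$ correspond to the isomorphisms from the quaternion algebra $(-1,6)$ over $\Ff_p$ to $M_2(\Ff_p)$. These exist by Wedderburn's theorem, and they are all conjugate by the Skolem--Noether theorem.

Since $A$ and $B$ generate the matrix algebra, $y$ and $z$ have no common fixed point on $\Pp^1(\overline{\Ff}_p)$. In particular they do not lie in one cyclic group, and so, having order $>2$, not in one dihedral group. The groups $A_4$, $S_4$, $A_5$ have no element of order $6$. By Dickson's theorem, $\langle y,z\rangle$ contains $G=\PSL_2(\Ff_p)$. As $2$ and $3$ are not squares, we have $y,z\notin G$ and $x\in G$. Hence $\langle y,z\rangle=\Gamma$.

The rigidity theorem now gives a $\Gamma$-curve over $\Qq$ with three rational branch points and indices $(2,4,6)$. By the remark it is a $G$-curve over $\Qq$. As such its indices are $(2,2,2,3)$.

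\subsection{The Monster}\label{ssec:monster}
The first curve is Thompson's (\S\ref{sec:appendix}, (3)). To get the others we deform one of its pullbacks. The count of points below is the one behind Norton's nets \cite{No,Hs}.

Put the branch points of indices $2,3,29$ at $1,0,\infty$. As $M$ has no quotient of order $3$, specializing at $T=U^3$ gives an $M$-curve $Y_0$ over $\Qq$. It is branched at the three roots of $U^3-1$, with class $2A$, and at $\infty$, with index $29$.

Let $\mathcal B$ be the variety of pairs $(\alpha,\beta)$ with $4\alpha^3+27\beta^2\neq0$. We identify such a pair with the set formed by $\infty$ and the roots of $U^3+\alpha U+\beta$. Let $H$ be the connected component of $Y_0$ in the part of the Hurwitz space lying over $\mathcal B$ (\S\ref{sec:appendix}, (4)), and let $d$ be its degree over $\mathcal B$. Since $Y_0$ is a rational point, $H$ is geometrically irreducible and defined over $\Qq$.

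The scalings $U\mapsto\lambda U$ act on $H$, and on $\mathcal B$ by $(\alpha,\beta)\mapsto(\lambda^2\alpha,\lambda^3\beta)$. Passing to the quotients and completing, we get a smooth projective $\Qq$-curve $C$ with a rational point, and a map of degree $d$
\[
j=\frac{4\alpha^3}{4\alpha^3+27\beta^2}:\ C\longrightarrow\Pp^1 .
\]
Over $\Pp^1\setminus\{0,1,\infty\}$, the curve $C$ is the part of $H$ above the line $\alpha=\beta$, and $j$ is unramified. We count the points in the three remaining fibers.

\smallskip
\noindent-- The fiber over $0$ is the fiber of $H$ over $(0,-1)$, modulo the scalings with $\lambda^3=1$. These fix $Y_0$. So it has more than $d/3$ points.

\noindent-- The fiber over $1$ is the fiber of $H$ over $(1,0)$, modulo $\lambda=\pm1$. So it has at least $d/2$ points.

\noindent-- The value $j=\infty$ corresponds to $\alpha=\beta=-27/4$, a simple zero of the discriminant. A loop around it is a half twist of two finite branch points. It replaces their branch cycles $g_1,g_2\in2A$ by $\rho g_1,\rho g_2$, where $\rho=g_1g_2$, and it preserves $\rho$. Since $\rho$ has order at most $6$, this fiber has at least $d/6$ points.
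\smallskip

The Riemann--Hurwitz formula gives $2-2g_C>-d+\frac d3+\frac d2+\frac d6=0$. So $C\simeq\Pp^1$ over $\Qq$. Its rational points provide $M$-curves over $\Qq$ with indices $(2,2,2,29)$ and infinitely many values of $j$. Up to a constant, $j$ is the classical $\PGL_2(\Cc)$-invariant of the four branch points. This completes the proof of proposition \ref{prop:curves}. \qed

\section{Appendix: classical results used in \S\ref{sec:overQ}}\label{sec:appendix}

\noindent(1) \textbf{Rigidity theorem} \cite[\S8.1]{Se}. Let $\Gamma$ be a finite group with trivial center and $C_1,C_2,C_3$ nontrivial rational conjugacy classes. Suppose that the triples in $C_1\times C_2\times C_3$ with product $1$ form exactly one orbit under conjugation and generate $\Gamma$. Then the $\Gamma$-curve with these classes at three given rational points is defined over $\Qq$.

\medskip
\noindent(2) \textbf{Dickson's theorem} (see \cite[\S2]{Se72}). A subgroup of $\PGL_2(\Ff_p)$ contains $\PSL_2(\Ff_p)$, or fixes a point of $\Pp^1(\overline{\Ff}_p)$, or is dihedral, or is isomorphic to $A_4$, $S_4$ or $A_5$.

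\medskip
\noindent(3) \textbf{The curves of Shih and Thompson.} If $p>3$ and $(\frac2p)=-1$, there is a $\PSL_2(\Ff_p)$-curve over $\Qq$ with indices $(2,p,p)$ \cite[\S8.3.3]{Se}. For any three rational points, there is an $M$-curve over $\Qq$ branched at them with classes $(2A,3B,29A)$; see \cite{Th} and \cite[\S7.4.7]{Se}. The product of two elements of the class $2A$ of $M$ has order at most $6$ \cite{Co}.

\medskip
\noindent(4) \textbf{Hurwitz spaces} \cite{FV,RW}. If $G$ has trivial center, the $G$-curves with four branch points, taken up to equivariant isomorphism over $\Pp^1$, have a fine moduli space over $\Qq$. It is finite and \'etale over the space of branch sets. In particular its rational points are the curves defined over $\Qq$, and $\PGL_2$ acts on it over $\Qq$. The monodromy of a half twist of the first two branch points sends $(g_1,g_2,g_3,g_4)$ to $(g_1g_2g_1^{-1},g_1,g_3,g_4)$.

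\begin{thebibliography}{DKLN21}

\bibitem[BGH17]{BGH} C.~Bagi\'nski, G.~Gromadzki and R.~A.~Hidalgo. On purely non-free finite actions on compact Riemann surfaces. \emph{Arch. Math.} 109, 2017.

\bibitem[CV19]{CV} P.~L.~Clark and J.~Voight. Algebraic curves uniformized by congruence subgroups of triangle groups. \emph{Trans. Amer. Math. Soc.} 371, 2019. arXiv:1506.01371.

\bibitem[Con85]{Co} J.~H.~Conway. A simple construction for the Fischer--Griess monster group. \emph{Invent. Math.} 79:513--540, 1985.

\bibitem[D\`eb16]{De} P.~D\`ebes. Groups with no parametric Galois extension. arXiv:1605.09363, 2016. Our references are to this version. Revised as: Groups with no parametric Galois realizations, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51:143--179, 2018.

\bibitem[DKLN21]{DKLN} P.~D\`ebes, J.~K\"onig, F.~Legrand and D.~Neftin. Rational pullbacks of Galois covers. \emph{Math. Z.} 299, 2021. arXiv:1807.01937.

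\bibitem[Elk98]{El} N.~D.~Elkies. Shimura curve computations. In \emph{Algorithmic Number Theory}, Lecture Notes in Comput. Sci. 1423. Springer, 1998. arXiv:math/0005160.

\bibitem[FV91]{FV} M.~D.~Fried and H.~V\"olklein. The inverse Galois problem and rational points on moduli spaces. \emph{Math. Ann.} 290:771--800, 1991.

\bibitem[HL26]{HL} R.~A.~Hidalgo and J.~S.~Leyca. Purely non-free actions on Riemann surfaces. arXiv:2610.17405, 2026.

\bibitem[Hsu00]{Hs} T.~Hsu. \emph{Quilts: Central Extensions, Braid Actions, and Finite Groups}. Lecture Notes in Math. 1731. Springer, 2000.

\bibitem[KL18]{KL} J.~K\"onig and F.~Legrand. Non-parametric sets of regular realizations over number fields. \emph{J. Algebra} 497, 2018. arXiv:1612.06577.

\bibitem[KLN19]{KLN} J.~K\"onig, F.~Legrand and D.~Neftin. On the local behaviour of specializations of function field extensions. \emph{Int. Math. Res. Not.}, 2019. arXiv:1709.03094.

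\bibitem[Nor98]{No} S.~P.~Norton. Netting the Monster. In \emph{The Monster and Lie Algebras}. de Gruyter, 1998.

\bibitem[RW06]{RW} M.~Romagny and S.~Wewers. Hurwitz spaces. In \emph{Groupes de Galois arithm\'etiques et diff\'erentiels}, S\'emin. Congr. 13. Soc. Math. France, 2006.

\bibitem[Ser72]{Se72} J.-P.~Serre. Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques. \emph{Invent. Math.} 15:259--331, 1972.

\bibitem[Ser92]{Se} J.-P.~Serre. \emph{Topics in Galois Theory}. Jones and Bartlett, 1992.

\bibitem[Tho84]{Th} J.~G.~Thompson. Some finite groups which appear as $\mathrm{Gal}\,L/K$, where $K\subseteq\Qq(\mu_n)$. \emph{J. Algebra} 89:437--499, 1984.

\end{thebibliography}

\end{document}
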